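\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[vcentermath]{youngtab}

\title{Row operations and cells of Springer fibers in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{{\mathcal F}}
\newcommand{\ninv}{n_{\mathrm{inv}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\num}[1]{\par\bigskip\noindent\textit{#1.}\ }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof.}\ }
\newcommand{\cqfd}{\hfill$\square$\par}

\begin{document}
\maketitle

\begin{abstract}
Fresse showed that a Springer fiber of type $A$ has a cell decomposition indexed by row-standard tableaux, with codimensions given by an inversion number. We give a short proof, which uses only the Jordan normal form and one row operation on a Jordan basis. It also provides coordinates on the cells.
\end{abstract}

\subsection*{1. Introduction}

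\num{1.1}
Let $u$ be a nilpotent endomorphism of a complex vector space $V$ of dimension $n\geq 0$. The {\em Springer fiber} $\B_u$ is the projective variety of complete flags $(V_0,\dots,V_n)$ of $V$ whose members are all $u$-stable. We write $\lambda_1\geq\dots\geq\lambda_r>0$ for the sizes of the Jordan blocks of $u$, and $Y=Y(u)$ for the Young diagram with these row lengths.

\num{1.2}
A partition $X=X_1\sqcup\dots\sqcup X_k$ of a variety is an {\em $\alpha$-partition} if every union $X_1\cup\dots\cup X_l$ is closed. A {\em cell decomposition} is a finite partition into subvarieties isomorphic to affine spaces which, suitably ordered, is an $\alpha$-partition.

Cell decompositions of $\B_u$ go back to Spaltenstein \cite{Sp} and Shimomura \cite{Sh}. Tymoczko \cite{Ty}, Ji and Precup \cite{JP}, and Griffin, Levinson and Woo \cite{GLW} obtain them, for wider classes of varieties, by intersecting with Schubert cells. Fresse \cite{Fr} found a decomposition whose dimension formula compares only entries in the same column of a tableau. This is the result we reprove.

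\num{1.3}
A {\em row-standard tableau} of shape $Y$ is a filling of $Y$ by $1,\dots,n$, each used once, with increasing rows. It is {\em standard} if its columns also increase downwards. Consider two entries $i<j$ in one column of a row-standard tableau $\tau$. If both have right neighbors, say $i'$ and $j'$, the pair is an {\em inversion} when $i'>j'$. Otherwise, it is an inversion when $i$ lies below $j$. The number of inversions is written $\ninv(\tau)$.

\paragraph{Theorem} (Fresse \cite[\S1.3]{Fr})
{\em There is a cell decomposition of $\B_u$ with one cell $C(\tau)$ for each row-standard tableau $\tau$ of shape $Y$, such that
\[\dim C(\tau)=\dim\B_u-\ninv(\tau).\]}

\num{1.4}
The proof in \cite{Fr} first cuts $\B_u$ into strata indexed by standard tableaux, and controls their closures by semicontinuity and the dominance order. It then lifts a parabolic subgroup of $GL(V/\mathrm{Im}\,u)$ to the centralizer of $u$, classifies the orbits of stable hyperplanes, and trivializes each stratum over the orbits of a Borel subgroup. It also uses Spaltenstein's formula for $\dim\B_u$.

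None of these steps is needed below. We write a Jordan basis in the boxes of $Y$, so that $u$ is the shift to the left. Adding to one row a linear combination of the rows above it commutes with this shift, and this is the only geometric input. The dimension of $\B_u$ comes out at the end. On the combinatorial side, a label placed after each row merges the two cases in the definition of an inversion. When the entry $n$ is removed, it becomes the label of its row, so that nothing changes for the other entries.

We do not use the Bruhat decomposition either. Intersecting with Schubert cells leads to a different statistic, so that route needs a further comparison to reach the theorem. For instance, \cite{Ty} attaches a point to {\scriptsize$\young(24,13)$}, whereas the theorem requires a line.

The ingredients have precedents. Induction on one end of the flag is Spaltenstein's idea \cite{Sp}, and Lemma 3.1 is an explicit form of it; see also \cite[Theorem 6.3]{ES}. Matrices similar to our row operations are used for hyperplanes in \cite[\S4]{JP}. The map $\tau\mapsto\tau'$ of 2.2, with its effect on $\ninv$, is stated in \cite[\S3.8]{Fr}. Beagley and Drube pad rows with large numbers to construct the tableau with the most inversions \cite[\S2.2]{BD}, and Lemma 2.1 is a version of Drube's height order \cite{Dr}. Our contribution is to reduce the whole proof to these elementary operations.

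\num{1.5}
Part 2 deals with tableaux. The theorem is proved in 3.1--3.2, and nothing after 3.2 is needed for it. The rest of part 3 gives coordinates on the cells and recovers Fresse's refined theorems on the strata. Part 4 gives the Betti numbers.

For $1\leq p\leq r$, let $Y_p$ be the Young diagram obtained from $Y$ by shortening row $p$ by one box and sorting the rows by length. Let $d$ be the number of unordered pairs of boxes of $Y$ which lie in the same column.

\subsection*{2. Inversions and labels}

\num{2.1}
To {\em label} a tableau with $n$ boxes is to write an integer greater than $n$ just after each row, in such a way that these integers are distinct and increase downwards among rows of equal length. For example, row $p$ may get the label $n+p$. Labels do not count as entries. Each entry $i$ then has a {\em successor} $i^+$, which is the entry or label immediately to its right.

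\paragraph{Lemma}
{\em In a labelled row-standard tableau, two entries $i<j$ of the same column form an inversion if and only if $i^+>j^+$.}

\pf
If both successors are entries, this is the definition. Otherwise the lower of $i,j$ ends its row, so its successor is a label. The successor of the upper one is either an entry or the label of a higher row of the same length, hence is smaller. Thus $i^+>j^+$ exactly when $i$ is the lower one.
\cqfd

\num{2.2}
A pair $i<j$ in one column of $\tau$ which is not an inversion will be called a {\em coinversion}. The number of coinversions is
\[N(\tau)=d-\ninv(\tau).\]
Suppose that $n$ lies in row $p$ of $\tau$, necessarily at its end. Remove the box of $n$ and slide this row below the other rows of length $\lambda_p$, discarding it if it is empty. The result is a row-standard tableau $\tau'$ of shape $Y_p$.

\paragraph{Lemma}
{\em The map $\tau\mapsto\tau'$ is a bijection from the row-standard tableaux of shape $Y$ with $n$ in row $p$ onto the row-standard tableaux of shape $Y_p$. Moreover $N(\tau)=p-1+N(\tau')$.}

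\pf
The motion of the boxes depends only on $p$, so the inverse map slides the row back and appends $n$.

Label $\tau$. In $\tau'$, let the shortened row have the label $n$, and let the other rows keep theirs. This is a labelling of $\tau'$, because the shortened row is the highest of its length and has the smallest label. Every $i<n$ keeps its column and its successor. By Lemma 2.1, the coinversions of $\tau'$ are therefore the coinversions of $\tau$ not involving $n$. Since $n$ ends its row, the remaining coinversions of $\tau$ are the $p-1$ pairs $(i,n)$ with $i$ above $n$.
\cqfd

\medskip\noindent
{\em Example.} With labels in bold type, and $n=5$, $p=1$:
\[
\tau=\begin{array}{ccc}2&5&\mathbf{6}\\1&4&\mathbf{7}\\3&\mathbf{8}&\end{array}
\qquad\longmapsto\qquad
\tau'=\begin{array}{ccc}1&4&\mathbf{7}\\2&\mathbf{5}&\\3&\mathbf{8}&\end{array}
\]

\subsection*{3. Construction of the cells}

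\num{3.1}
Let $n\geq1$. Choose a Jordan basis $(e_{p,q})$, indexed by the boxes of $Y$, with $u(e_{p,1})=0$ and $u(e_{p,q})=e_{p,q-1}$ for $2\leq q\leq\lambda_p$. The endomorphism $u_p$ induced by $u$ on $V/\C e_{p,1}$ has diagram $Y_p$. We identify $\B_{u_p}$ with the closed subvariety of $\B_u$ where $V_1=\C e_{p,1}$.

For any flag $F\in\B_u$, the line $V_1$ lies in $\ker u$. So it has a unique generator of the form
\begin{equation}\label{gen}
e_{p,1}+a_1e_{1,1}+\dots+a_{p-1}e_{p-1,1}.
\end{equation}
Let $X_p$ be the set of flags with a given value of $p$.

\paragraph{Lemma}
{\em The sets $X_1,\dots,X_r$ form an $\alpha$-partition of $\B_u$, and $X_p$ is isomorphic to $\C^{p-1}\times\B_{u_p}$.}

\pf
The union $X_1\cup\dots\cup X_p$ is defined by the closed condition $V_1\subset\langle e_{1,1},\dots,e_{p,1}\rangle$. On $X_p$, the coefficients in (\ref{gen}) are ratios of homogeneous coordinates of $V_1$, so they define a morphism $F\mapsto a(F)\in\C^{p-1}$.

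For $a\in\C^{p-1}$, let $g_a$ be the linear map which fixes the basis vectors outside row $p$ and satisfies
\[g_a(e_{p,q})=e_{p,q}+a_1e_{1,q}+\dots+a_{p-1}e_{p-1,q}\qquad(1\leq q\leq\lambda_p).\]
The vectors on the right exist because $Y$ is a Young diagram. The coefficients do not depend on $q$, so $g_a$ commutes with $u$. Its inverse is $g_{-a}$, and it sends $e_{p,1}$ to the vector (\ref{gen}). Hence
\[(a,F')\mapsto g_aF'\qquad\text{and}\qquad F\mapsto\bigl(a(F),\,g_{-a(F)}F\bigr)\]
are mutually inverse morphisms between $\C^{p-1}\times\B_{u_p}$ and $X_p$.
\cqfd

\subsubsection*{Proof of Theorem 1.3}

\num{3.2}
We construct, by induction on $n$, a cell decomposition with $\dim C(\tau)=N(\tau)$. For $n=0$ there is one flag and one tableau. Let $n\geq1$. If $n$ lies in row $p$ of $\tau$, set
\[C(\tau)=\C^{p-1}\times C(\tau')\ \subset\ \C^{p-1}\times\B_{u_p}\cong X_p.\]
By Lemmas 2.2 and 3.1, these sets partition $\B_u$, and $C(\tau)$ is an affine space of dimension $p-1+N(\tau')=N(\tau)$.

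Order the cells first by $p$, then as in $\B_{u_p}$. An initial union has the form $X_1\cup\dots\cup X_{p-1}\cup Z$ with $Z$ closed in $X_p$. It is closed, since the closure of $Z$ lies in $X_1\cup\dots\cup X_p$ and meets $X_p$ in $Z$. This completes the induction.

Finally $N(\tau)=d-\ninv(\tau)\leq d$, with equality when $\tau$ is standard. Hence $\dim\B_u=d$, and $C(\tau)$ has codimension $\ninv(\tau)$.
\cqfd

\subsubsection*{Remarks. Coordinates and strata}

\num{3.3}
In each quotient $V/\C e_{p,1}$, take the images of the remaining basis vectors as Jordan basis. The induction then unwinds into the following rule, with one coordinate $a_{ij}$ on $C(\tau)$ for each coinversion $(i,j)$.

Write the vectors $e_{p,q}$ in an array whose rows correspond to those of $\tau$. For $j=n,\dots,1$, add to each vector in the row of $j$ the sum, over the coinversions $(i,j)$, of $a_{ij}$ times the vector in the same column of the row of $i$. Then take out the first vector of the row of $j$, and shift the rest of that row to the left. The first $k$ vectors taken out span $V_k$.

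For $\tau=$ {\scriptsize$\young(12,34)$} the successive vectors are
\[e_{2,1}+a_{24}e_{1,1},\qquad e_{2,2}+a_{24}e_{1,2}+a_{13}e_{1,1},\qquad e_{1,1},\qquad e_{1,2}.\]

\num{3.4}
The same induction gives the refinements \cite[Theorems 3.2 and 3.3]{Fr}. Let $\rho=([i_k,j_k])_{0\leq k\leq n}$ be an increasing chain of subintervals of $[0,n]$, with integer ends and $j_k-i_k=k$. For a standard tableau $T$ of shape $Y$, let $\B^\rho_{u,T}$ consist of the flags in $\B_u$ such that, for all $k$, the diagram of $u$ on $V_{j_k}/V_{i_k}$ is the one occupied by $1,\dots,k$ in $T$.

For $\tau$ row-standard, count the entries $\leq k$ in each row and sort these numbers. As $k$ varies, this gives a chain of Young diagrams, that is, a standard tableau $\st(\tau)$. It has the same entries as $\tau$ in each column.

\paragraph{Proposition}
{\em Fix $\rho$.\\
(a) The cells of Theorem 1.3 can be chosen so that $C(\tau)\subset\B^\rho_{u,\st(\tau)}$ for all $\tau$.\\
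(b) Each $\B^\rho_{u,T}$ is locally closed, nonsingular and irreducible of dimension $d$.}

\medskip
In particular, the cells with $\st(\tau)=T$ form a cell decomposition of $\B^\rho_{u,T}$, in which $C(\tau)$ has codimension $\ninv(\tau)$.

\pf
We use induction on $n$, the case $n=0$ being trivial. Taking annihilators in $V^*$ gives an isomorphism $\B_u\cong\B_{u^*}$ which replaces each subquotient by its dual. It preserves Jordan types, and replaces $[i_k,j_k]$ by $[n-j_k,n-i_k]$. So we may assume $[i_{n-1},j_{n-1}]=[1,n]$. Put $\rho'=([i_k-1,j_k-1])_{k<n}$.

Write $S=\B^\rho_{u,T}$, and let $T'$ be $T$ with $n$ removed. Let $I$ be the set of $p$ such that $Y_p$ is the shape of $T'$. These are the rows having the same length as the row of $n$ in $T$. Since $g_a$ commutes with $u$, it preserves the Jordan types of the subquotients of a flag. Hence $S\cap X_p$ is empty for $p\notin I$, and the isomorphism of Lemma 3.1 restricts to
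\begin{equation}\label{str}
S\cap X_p\cong\C^{p-1}\times\B^{\rho'}_{u_p,T'}\qquad(p\in I).
\end{equation}
As $\st(\tau')$ is $\st(\tau)$ with $n$ removed, (a) follows by using in 3.2 the cells of $\B_{u_p}$ adapted to $\rho'$.

For (b), let $m=\max I$ and $X=\bigcup_{p\in I}X_p$. The set $X$ contains $S$, and it is locally closed because $I$ is an interval. It is covered by the open subsets $U_p$, $p\in I$, on which the $e_{p,1}$-coordinate of $V_1$ is nonzero. Exchanging rows $p$ and $m$ of the Jordan basis commutes with $u$, and carries $S\cap U_p$ onto $S\cap U_m=S\cap X_m$. By (\ref{str}) and induction, each $S\cap U_p$ is locally closed, nonsingular and irreducible. By (\ref{str}) again, $S$ contains a flag with $V_1=\C(e_{1,1}+\dots+e_{m,1})$, and this flag lies in every $U_p$. So $S$ has the same three properties. Its dimension is $d$ because it contains $C(T)$.
\cqfd

\subsection*{4. Betti numbers}

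\num{4.1}
For a complex projective variety with a cell decomposition, the classes of the closures of the cells form a basis of homology \cite[Examples 1.9.1 and 19.1.11]{Fu}. Theorem 1.3 therefore gives Fresse's formula.

\paragraph{Corollary}
{\em The odd cohomology of $\B_u$ is zero, and $\dim H^{2m}(\B_u,\Q)$ counts the row-standard tableaux of shape $Y$ with $d-m$ inversions.}

\num{4.2}
Put $P_Y(x)=\sum_m\dim H^{2m}(\B_u,\Q)\,x^m=\sum_\tau x^{N(\tau)}$. Lemma 2.2 becomes the classical recursion
\[P_\emptyset(x)=1,\qquad P_Y(x)=\sum_{p=1}^r x^{p-1}P_{Y_p}(x).\]

\noindent
{\em Example.} We find $P_{(2,2)}=1+3x+2x^2$ and $P_{(2,1,1)}=1+3x+5x^2+3x^3$, whence
\[P_{(2,2,1)}=(1+x)P_{(2,1,1)}+x^2P_{(2,2)}=1+4x+9x^2+11x^3+5x^4.\]

\end{document}
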